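\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\xGL}{GL}
\DeclareMathOperator{\xSL}{SL}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{Square Roots of Salem Numbers and\\ Automorphisms of Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Reschke's description of the positive entropies of automorphisms of two-dimensional complex tori. Once the eigenvalues of an automorphism are written as monomials in three square roots, both directions of the theorem come from expanding one product.
\end{abstract}

\section{Overview}

In this note, we simplify the proof of the main theorem of Reschke \cite{re1}, which lists the positive numbers that occur as topological entropies of torus automorphisms.

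Throughout, a \emph{torus} is a two-dimensional complex torus, an \emph{automorphism} is a biholomorphic self-map, and a \emph{square} is the square of an integer, possibly zero. A \emph{Salem number} is a real algebraic integer \(\lambda>1\) which is conjugate to \(\lambda^{-1}\) and whose other conjugates, if any, lie on the unit circle. Those other conjugates come in non-real pairs, so the minimal polynomial of \(\lambda\) has even degree and constant term one.

\begin{theorem}[\cite{re1}, Theorem 1.1]
Let \(\lambda>1\) be a real number. There is a torus automorphism with entropy \(\log(\lambda)\) if and only if \(\lambda\) is a Salem number whose minimal polynomial \(S(t)\) is of one of the following kinds:
\begin{itemize}
\item[\emph{\textbf{1)}}] \(S(t)\) has degree six, and \(-S(1)\) and \(S(-1)\) are both squares;
\item[\emph{\textbf{2)}}] \(S(t)\) has degree four, and (a) \(-S(1)\) is a square, or (b) \(S(-1)\) is a square, or (c) \(-2S(1)\) and \(2S(-1)\) are both squares;
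\item[\emph{\textbf{3)}}] \(S(t)\) has degree two.
\end{itemize}
\end{theorem}

(See \S 3 below for the proof.) Earlier examples of such entropies are due to McMullen \cite{mc1} and to Gross and McMullen \cite{gmc}. The paper \cite{re1} also contains a separate result on K3 surfaces, which we do not discuss.

The simplest previous proof that we know is the original one, which works with coefficients. It computes the characteristic polynomial \(Q(t)\) on second cohomology in terms of the characteristic polynomial \(P(t)\) on first cohomology. For the converse, it solves the resulting quadratic equations for the coefficients of \(P(t)\), uses the fact that the roots of the solution fall into conjugate pairs, and obtains a torus from an existence theorem of McMullen. (See \cite{re1}, \S 3, and \cite{mc1}, Theorem 4.4.)

We start instead from a formula for the roots. If \(x\), \(y\), and \(z\) are square roots of \(\lambda\) and of two suitable points on the unit circle, then the automorphism is the diagonal map with entries \(xyz\) and \(y/(xz)\), and the lattice is generated by the orbit of \((1,1)\). The coefficient calculation is replaced by the expansion of
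\[(x\pm x^{-1})(y\pm y^{-1})(z\pm z^{-1}),\]
which also shows where the squares in the theorem come from. No equations have to be solved, no roots have to be located, and neither cohomology nor an existence theorem is used.

The square property of \S 2, the auxiliary factors in degrees two and four, and the closing division into cases are taken from \cite{re1}. That the entropy formula for real tori can replace the theorem of Gromov and Yomdin is pointed out in \cite{re2}, \S 2.2. Our lattice is the usual one attached to a companion matrix. (Compare \cite{mc1}, \S 4, and \cite{re2}, \S 4.4.) The monomials are classical as well: they give a multiplicative form of Euler's solution of the quartic, and they are the weights of a half-spin representation of \(\Spin_6(\mathbb{C})\cong\xSL_4(\mathbb{C})\). (See \cite{fh}, \S 20.1; no representation theory is needed here.) Our contribution is to base the whole proof on them.

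\section{Parametrizing Eigenvalues on a Torus}

Given \(\lambda>1\) and two points \(\alpha\) and \(\beta\) on the unit circle, set
\[Q(t)=(t-\lambda)(t-\lambda^{-1})(t-\alpha)(t-\alpha^{-1})(t-\beta)(t-\beta^{-1}).\]
We say that \(Q(t)\) has the \emph{square property} if \(Q(t)\in\mathbb{Z}[t]\) and both \(-Q(1)\) and \(Q(-1)\) are squares. Choose square roots \(x>1\), \(y\), and \(z\) of \(\lambda\), \(\alpha\), and \(\beta\), and consider the four numbers
\begin{equation}\label{roots}
\gamma_1=xyz,\qquad \overline{\gamma_1}=\frac{x}{yz},\qquad
\gamma_2=\frac{y}{xz},\qquad \overline{\gamma_2}=\frac{z}{xy}.
\end{equation}
Their product is one, and their six products in pairs are the roots \(x^{\pm2}\), \(y^{\pm2}\), \(z^{\pm2}\) of \(Q(t)\). So they are the roots of
\[P(t)=t^4-pt^3+st^2-qt+1,\]
where \(p\) is their sum, \(q\) is the sum of their reciprocals, and \(s\) is the sum of the roots of \(Q(t)\).

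Among the eight monomials \(x^{\pm1}y^{\pm1}z^{\pm1}\), those with an even number of negative exponents are the numbers (\ref{roots}), and the rest are their reciprocals. Thus, with the same sign throughout,
\[(x\pm x^{-1})(y\pm y^{-1})(z\pm z^{-1})=p\pm q.\]
Since \((1\pm w^2)(1\pm w^{-2})=\pm(w\pm w^{-1})^2\) for any \(w\neq0\), squaring gives
\begin{equation}\label{squares}
Q(-1)=(p+q)^2\qquad\text{and}\qquad -Q(1)=(p-q)^2.
\end{equation}

Now let \(F\) be an automorphism of a torus \(\mathbb{C}^2/\Lambda\). We use two textbook facts. First, \(F\) is induced by an affine map \(v\mapsto Av+b\) with \(A\in\xGL_2(\mathbb{C})\) and \(A\Lambda=\Lambda\). (See \cite{bl}, Proposition 1.2.1.) Second, the entropy of an invertible affine map of a real torus is the sum of \(\log|\gamma|\) over the eigenvalues \(\gamma\) of its linear part with \(|\gamma|>1\), counted with multiplicity. (See \cite{wal}, Theorem 8.15.)

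Let \(\gamma_1\) and \(\gamma_2\) be the eigenvalues of \(A\), with \(|\gamma_1|\geq|\gamma_2|\). In a basis of \(\Lambda\), the map \(A\) is given by a matrix in \(\xGL_4(\mathbb{Z})\) with eigenvalues \(\gamma_1\), \(\overline{\gamma_1}\), \(\gamma_2\), and \(\overline{\gamma_2}\). Hence \(|\gamma_1\gamma_2|=1\), and the entropy of \(F\) is
\begin{equation}\label{entropy}
h(F)=\log(|\gamma_1|^2).
\end{equation}
Suppose that \(h(F)=\log(\lambda)>0\). Put \(x=|\gamma_1|=\sqrt{\lambda}\), let \(y\) be a square root of \(\gamma_1\gamma_2\), and put \(z=\gamma_1/(xy)\). Then \(|y|=|z|=1\) and \(\gamma_2=y^2/\gamma_1=y/(xz)\), so the four eigenvalues are the numbers (\ref{roots}) for \(\alpha=y^2\) and \(\beta=z^2\). In particular, \(P(t)\in\mathbb{Z}[t]\). The coefficients of \(Q(t)\) are symmetric polynomials over \(\mathbb{Z}\) in the roots of \(P(t)\), so they are integers too. In view of (\ref{squares}), we have proved the following.

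\begin{proposition}\label{necessary}
If a torus automorphism has entropy \(\log(\lambda)>0\), then \(Q(t)\) has the square property for some \(\alpha\) and \(\beta\) on the unit circle.
\end{proposition}

\section{Building Invariant Lattices}

Conversely, suppose that \(\lambda\), \(\alpha\), and \(\beta\) are such that \(Q(t)\) has the square property and \(\beta\neq\alpha^{\pm1}\). Define \(\gamma_1\) and \(\gamma_2\) by (\ref{roots}). By (\ref{squares}), the numbers \(p\) and \(q\) are rational. They are also algebraic integers, because \(x^{\pm1}\), \(y^{\pm1}\), and \(z^{\pm1}\) are roots of \(Q(t^2)\). So they are integers; since \(-s\) is a coefficient of \(Q(t)\), we have \(P(t)\in\mathbb{Z}[t]\).

The four roots of \(P(t)\) are distinct, since
\[|\gamma_1|>|\gamma_2|,\qquad \gamma_1/\overline{\gamma_1}=\alpha\beta\neq1,\qquad \gamma_2/\overline{\gamma_2}=\alpha/\beta\neq1.\]
Put \(v_k=(\gamma_1^k,\gamma_2^k)\in\mathbb{C}^2\) for \(k\in\mathbb{Z}\). A real linear relation among \(v_0\), \(v_1\), \(v_2\), and \(v_3\) gives a real polynomial of degree at most three that vanishes at all four roots, and so is trivial. These four vectors therefore generate a lattice \(\Lambda\subseteq\mathbb{C}^2\). The diagonal matrix \(A\) with entries \(\gamma_1\) and \(\gamma_2\) sends \(v_k\) to \(v_{k+1}\), and the relation
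\[v_{k+4}-pv_{k+3}+sv_{k+2}-qv_{k+1}+v_k=0\]
shows that \(v_4\) and \(v_{-1}\) lie in \(\Lambda\). Thus \(A\Lambda=\Lambda\), and \(A\) induces an automorphism of \(\mathbb{C}^2/\Lambda\), whose entropy is \(\log(\lambda)\) by (\ref{entropy}). We record the conclusion.

\begin{proposition}\label{sufficient}
Let \(\lambda>1\). If \(Q(t)\) has the square property for some \(\alpha\) and \(\beta\) on the unit circle with \(\beta\neq\alpha^{\pm1}\), then there is a torus automorphism with entropy \(\log(\lambda)\).
\end{proposition}

\emph{Proof of Theorem 1.1.} Suppose that \(\lambda\) is a Salem number of one of the listed kinds. In degree six, take \(\alpha\) and \(\beta\) from the two different conjugate pairs of non-real roots of \(S(t)\), so that \(Q(t)=S(t)\). In the other cases, choose \(\alpha\) and \(\beta\) as follows.
\[
\begin{array}{c|c|c|c|c|c}
\text{case} & \alpha & \beta & Q(t)/S(t) & -Q(1) & Q(-1)\\ \hline
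\text{2(a)} & \text{a non-real root of }S(t) & -1 & (t+1)^2 & -4S(1) & 0\\
\text{2(b)} & \text{a non-real root of }S(t) & 1 & (t-1)^2 & 0 & 4S(-1)\\
\text{2(c)} & \text{a non-real root of }S(t) & i & t^2+1 & -2S(1) & 2S(-1)\\
\text{3} & 1 & -1 & (t^2-1)^2 & 0 & 0
\end{array}
\]
Each time \(Q(t)\) has the square property and \(\beta\neq\alpha^{\pm1}\) (in case 2, because \(\alpha\) has degree four). So Proposition \ref{sufficient} applies.

Suppose now that a torus automorphism has entropy \(\log(\lambda)\), and take \(Q(t)\) from Proposition \ref{necessary}. The minimal polynomial \(S(t)\) of \(\lambda\) divides \(Q(t)\) in \(\mathbb{Z}[t]\), so \(|S(0)|=1\). Hence \(S(t)\) has a root inside the unit circle, which can only be \(\lambda^{-1}\), and \(\lambda\) is a Salem number of degree two, four, or six. In degree two there is nothing more to prove, and in degree six \(S(t)=Q(t)\). In degree four, \(Q(t)=S(t)(t^2+ct+1)\) with \(c\in\mathbb{Z}\), and \(|c|\leq2\) because the second factor has its roots on the unit circle. Thus
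\[-(2+c)S(1)\qquad\text{and}\qquad(2-c)S(-1)\]
are squares. This gives (a) if \(c\in\{-1,2\}\), (b) if \(c\in\{-2,1\}\), and (c) if \(c=0\). \(\Box\)

For example, in degree two the choice \(y=1\) and \(z=i\) gives the diagonal map with entries \(i\sqrt{\lambda}\) and \(-i/\sqrt{\lambda}\), and \(P(t)=S(-t^2)\). (Compare \cite{re2}, \S 4.2.) For \(S(t)=t^6-t^4-t^3-t^2+1\), we have \(s=0\) and \((p+q)^2=(p-q)^2=1\); so \(P(t)\) is \(t^4\pm t+1\) or \(t^4\pm t^3+1\), according to the choices made. (Compare \cite{mc1}, \S 4.)

\end{document}
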